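\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bbbr}{\mathbb R}
\newcommand{\bbbs}{\mathbb S}
\newcommand{\bbbz}{\mathbb Z}
\newcommand{\bbbt}{\mathbb T}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\rank{\operatorname{rank}}
\def\md{\operatorname{md}}
\def\Sd{\operatorname{Sd}}
\def\HH{{\mathcal H}}
\def\eps{{\varepsilon}}

\title[Sharp factorization through trees]{Sharp bounds for factorization through metric trees, and its failure in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Esmayli and Haj\l asz proved that a Lipschitz map on $[0,1]^{2+m}$ factors through a metric tree exactly when its mapping content is zero. We show that if a $1$-Lipschitz map is at small distance $\tau$ from the maps that factor through trees, then its content lies between $c\tau^{m+2}$ and $C(\log(1/\tau))^{-1/(m+1)}$. The first bound is optimal for all $m$, and the second for all $m\geq1$. We also answer in the negative a question of David and Schul about two versions of the content. Finally, we prove that rank at most $k$ on $[0,1]^N$, $1\leq k<N$, forces a factorization through a $k$-dimensional space only for $k=1$ and $k=N-1$, and we construct a Lipschitz map of rank at most $2$ that is not even a uniform limit of maps factoring through $2$-dimensional spaces.
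\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the distance from a Lipschitz map to the maps that factor through trees. A map $f$ {\em factors through} a metric space $Z$ if $f=\phi\circ\psi$ with $\psi$ a Lipschitz map into $Z$ and $\phi$ a Lipschitz map on $Z$.

Let $m\geq0$, $N=m+2$ and $Q_o=[0,1]^N$. The {\em mapping content} \cite{AS,DS} of a map $f$ on a set $E\subset Q_o$ is
$$
\HH^{2,m}_\infty(f,E)=\inf\sum_i\HH^2_\infty(f(Q_i))(\diam Q_i)^m,
$$
where $\{Q_i\}$ runs over the coverings of $E$ by closed dyadic cubes in $Q_o$. Allowing arbitrary subsets of $Q_o$ in place of cubes gives the smaller content $\hat\HH^{2,m}_\infty(f,E)$. Esmayli and Haj\l asz \cite[Theorem~1.1]{EH} proved that a Lipschitz map $f:Q_o\to X$ factors through a metric tree if and only if one, and then both, of the contents of $Q_o$ vanish, and that this happens if and only if the metric derivative satisfies $\rank\md(f,x)\leq1$ almost everywhere.

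Since $f(Q_o)$ embeds isometrically into $\ell^\infty$, we may take $X=\ell^\infty$. For a $1$-Lipschitz map $f$ let
$$
\tau(f)=\inf\,\sup_{x\in Q_o}\|f(x)-\phi(\psi(x))\|_\infty ,
$$
where the infimum is over all metric trees $T$ and all $1$-Lipschitz maps $\psi:Q_o\to T$, $\phi:T\to\ell^\infty$. Our main result turns the theorem of Esmayli and Haj\l asz into a two-sided inequality.

\begin{theorem}\label{TM1}
If $f:Q_o=[0,1]^{2+m}\to\ell^\infty$, $m\geq0$, is $1$-Lipschitz, then
$$
\tau(f)^{m+2}\lesssim_m\hat\HH^{2,m}_\infty(f,Q_o)\leq\HH^{2,m}_\infty(f,Q_o)
\lesssim_m\Big(\log\Big(2+\frac1{\tau(f)}\Big)\Big)^{-\frac1{m+1}}.
$$
\end{theorem}

\begin{remark}
The right-hand side is read as $0$ when $\tau(f)=0$. The number $\tau(f)$ does not depend on the embedding into $\ell^\infty$, and $\tau(f)=0$ gives an exact factorization (Lemma~\ref{L2}). The proof of Theorem~\ref{TM1} does not use \cite{EH}, so it also reproves the characterization by contents given there.
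\end{remark}

The closest earlier result is due to David and Schul \cite[Theorem~A]{DS2}. Completing the proof of their conjecture \cite[Conjecture~1.13]{DS}, they showed that $\tau(f)$ is small if and only if $\HH^{2,m}_\infty(f,Q_o)$ is small. Their proof combines \cite{EH} with a compactness argument and gives no rate. Theorem~\ref{TM1} gives rates in both directions, and they cannot be improved.

\begin{theorem}\label{TM2}
Let $0<\eps<1/2$.
\begin{itemize}
\item[(a)] For $m\geq0$ there is a $1$-Lipschitz map $f:Q_o\to\ell^\infty$ with $\tau(f)\gtrsim\eps$ and $\HH^{2,m}_\infty(f,Q_o)\lesssim_m\eps^{m+2}$.
\item[(b)] For $m\geq1$ there is a $1$-Lipschitz map $f:Q_o\to\ell^\infty$ with
$$
\tau(f)+\hat\HH^{2,m}_\infty(f,Q_o)\lesssim_m\eps
\quad\text{and}\quad
\HH^{2,m}_\infty(f,Q_o)\gtrsim_m(\log(1/\eps))^{-\frac1{m+1}}.
$$
\end{itemize}
\end{theorem}

David and Schul asked whether the two contents are comparable \cite[Question~1.15]{DS}. By (b), they are not. In fact, Theorems~\ref{TM1} and~\ref{TM2} show that for $m\geq1$ the best relation between the contents of $Q_o$ is
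$$
\HH^{2,m}_\infty(f,Q_o)\lesssim_m\big(\log\big(2+1/\hat\HH^{2,m}_\infty(f,Q_o)\big)\big)^{-\frac1{m+1}}.
$$

It is natural to ask for a version of the factorization theorem in higher rank. If a Lipschitz map on a cube factors through a space of topological dimension $k$, then its rank is at most $k$ almost everywhere \cite{EH}. The next result determines when the converse holds.

\begin{theorem}\label{TM3}
Let $1\leq k<N$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] Every Lipschitz map $f:[0,1]^N\to X$ with $\rank\md(f,x)\leq k$ a.e.\ factors through a metric space of dimension at most $k$.
\item[(b)] $k=1$ or $k=N-1$.
\end{itemize}
For $2\leq k\leq N-2$ there is a counterexample with values in $\bbbr^{k+1}$ that has no such factorization even by continuous maps.
\end{theorem}

The new case is $k=2$. For $k\geq3$, Wenger and Young \cite[Theorem~2]{WY} extended essential maps $\bbbs^j\to\bbbs^k$, $k<j<2k-1$, to maps of rank at most $k$ on the ball. Their examples rule out approximate factorizations as well, and Goldstein and Haj\l asz \cite{GH1} used them to disprove a conjecture of Ga\l\c{e}ski on approximation by smooth maps of the same rank. In rank one, smooth approximation is possible \cite{GH2}. Rank two is covered by neither result, because the range $k<j<2k-1$ is then empty. We show that approximation fails there too.

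\begin{theorem}\label{TM4}
There is a Lipschitz map $f:[0,1]^6\to\bbbr^5$ with $\rank Df\leq2$ a.e.\ such that $\sup_x\|f(x)-g(x)\|_\infty>1/14$ whenever $g$ factors, by continuous maps, through a metric space of dimension at most $2$. In particular, this holds for every $g\in C^\infty(\bbbr^6,\bbbr^5)$ with $\rank Dg\leq2$ everywhere.
\end{theorem}

We leave two points open. We do not claim that the upper bound in Theorem~\ref{TM1} is optimal for $m=0$ or for $\hat\HH^{2,m}_\infty$, and we do not decide whether Theorem~\ref{TM4} holds on cubes of dimension $4$ or $5$.

\subsection*{The paper is organized as follows}
Section~\ref{S2} collects known facts, stated as lemmata. In Section~\ref{S3} we replace a continuous map into a tree by a $1$-Lipschitz one, and in Section~\ref{S4} we prove a packing estimate for sets. These are the tools for the two halves of Theorem~\ref{TM1}, which is proved in Section~\ref{S5}. Sections~\ref{S6}, \ref{S7} and~\ref{S8} contain the proofs of Theorems~\ref{TM2}, \ref{TM3} and~\ref{TM4}.

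\subsection*{Notation}
$\HH^s$ is the Hausdorff measure, $\HH^s_\infty$ is the Hausdorff content, and $\dim$ is the topological dimension. We put $Q(x,r)=x+[-r,r]^N$, and $3Q$ is the cube concentric with $Q$ and three times as large. The $2$-skeleton of a complex $K$ is $K^{(2)}$, and PL means piecewise linear. Inequality up to a constant depending only on $m$ is written $\lesssim_m$, or just $\lesssim$.

\section{Preliminaries}\label{S2}

\subsection{Metric trees}
A {\em metric tree} is a geodesic space in which two points $a,b$ are joined by only one arc $[a,b]$. Every path from $a$ to $b$ covers $[a,b]$. Three points $a,b,c$ have a {\em median}, which lies on $[a,b]$, $[b,c]$ and $[a,c]$. Connected subsets of a tree are trees, and the nearest point projection onto a compact subtree is $1$-Lipschitz. For these facts and the next lemma, see \cite[Chapter~2]{Ch}.

\begin{lemma}\label{L1}
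Let $d$ be a pseudometric on a set, fix a point $o$, and let $(x|y)=\frac12(d(o,x)+d(o,y)-d(x,y))$. Then $d(x,y)=d_T(\psi(x),\psi(y))$ for some map $\psi$ into a metric tree $T$ if and only if $(x|z)\geq\min\{(x|y),(y|z)\}$ for all $x,y,z$.
\end{lemma}

The following is a standard use of McShane's extension formula.

\begin{lemma}\label{L2}
If $f:Q_o\to\ell^\infty$ is $1$-Lipschitz, then $2\tau(f)$ is the least $\delta\geq0$ for which there is a $1$-Lipschitz map $\psi$ of $Q_o$ into a metric tree $T$ with
\begin{equation}\label{eq1}
\|f(x)-f(y)\|_\infty\leq d_T(\psi(x),\psi(y))+\delta\quad\text{for all }x,y\in Q_o.
\end{equation}
If $\tau(f)=0$, then $f$ factors through the tree $\psi(Q_o)$.
\end{lemma}
\begin{proof}
If $\phi\circ\psi$ is within $\delta/2$ of $f$, then \eqref{eq1} holds. Conversely, given \eqref{eq1}, the functions $\phi_i(t)=\delta/2+\inf_x(f_i(x)+d_T(t,\psi(x)))$ define a $1$-Lipschitz map $\phi:T\to\ell^\infty$ with $\phi\circ\psi$ within $\delta/2$ of $f$. The infimum of the numbers $\delta$ is attained by the Arzel\`a--Ascoli theorem, applied to the pseudometrics $d_T(\psi(x),\psi(y))$, and Lemma~\ref{L1}.
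\end{proof}

\subsection{Dimension and width}
The next lemma is classical, see \cite{En}. Part (b) is a form of the Lebesgue covering theorem, and (c) is due to Szpilrajn.

\begin{lemma}\label{L3}
Let $Z$ be a compact metric space.
\begin{itemize}
\item[(a)] If $\dim Z\leq k$, then for every finite open cover $\{U_i\}$ there is a partition of unity $\{r_i\}$, with $r_i=0$ outside $U_i$, such that at most $k+1$ of the $r_i$ are non-zero at any point.
\item[(b)] If $\dim Z\leq k$, then every continuous map $[0,1]^{k+1}\to Z$ identifies two points lying in opposite facets.
\item[(c)] If $\HH^{k+1}(Z)=0$, then $\dim Z\leq k$.
\end{itemize}
\end{lemma}

We also need the quantitative form of (c), proved by Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}; see also \cite{Pa}.

\begin{lemma}\label{L4}
There is an absolute constant $C$ such that every compact metric space $X$ with $\HH^2_\infty(X)\leq r^2$, $r>0$, has a continuous map to a $1$-dimensional simplicial complex with all fibers of diameter at most $Cr$.
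\end{lemma}

\subsection{Maps of low rank}
The examples use the following results from \cite{EH} (Theorem~1.1, Remark~1.2, Theorem~1.3 and Proposition~3.16).

\begin{lemma}\label{L5}
\begin{itemize}
\item[(a)] A $1$-Lipschitz map on a cube with rank at most $1$ a.e.\ factors through a metric tree by $1$-Lipschitz maps.
\item[(b)] If a Lipschitz map $f$ on $Q_o$ has rank at most $1$ a.e.\ in a measurable set $E$, then $\hat\HH^{2,m}_\infty(f,E)=0$.
\item[(c)] If $f$ is Lipschitz with rank at most $k$ a.e.\ in an open set $U\subset\bbbr^n$, and $g$ is a locally Lipschitz map from an open subset of a Euclidean space into $U$, then $f\circ g$ has rank at most $k$ a.e.
\end{itemize}
\end{lemma}

The next lemma is the self-similar scheme of Kaufman \cite{Ka} and of Wenger and Young \cite{WY}. Let $I=[0,1]^d$. If the integer $M$ is large, the interior of $I$ contains $M^{d-1}$ pairwise disjoint closed cubes $I_j$ of side $1/M$. Let $\rho_j$ be a similarity of $I_j$ onto $I$, and let $\Omega$ be the closure of $I\setminus\bigcup_jI_j$.

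\begin{lemma}\label{L6}
Let $C$ be a compact convex subset of a Euclidean space, and let $s_j:C\to C$ be similarities of ratio $1/M$. Suppose that $F:\Omega\to C$ is Lipschitz, has rank at most $k$ a.e., and $F=s_j\circ F\circ\rho_j$ on $\partial I_j$ for all $j$. Then $F$ has a Lipschitz extension $f:I\to C$, of rank at most $k$ a.e., with $f=s_j\circ f\circ\rho_j$ on $I_j$.
\end{lemma}
\begin{proof}
Start from any Lipschitz extension $f_0:I\to C$, and let $f_{n+1}=F$ on $\Omega$ and $f_{n+1}=s_j\circ f_n\circ\rho_j$ on $I_j$. The Lipschitz constants do not increase, and the sequence converges uniformly. Up to a null set, $I$ is a union of similar copies of $\Omega$, on which the limit is a rescaled copy of $F$.
\end{proof}

\section{Maps into trees with small fibers}\label{S3}

The tree below is the tree of superlevel sets of a distance function. The argument is related to Gromov's tree approximation and to Kerr's version of it for quasi-trees \cite{Ke}.

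\begin{proposition}\label{P1}
Let $f:Q_o\to\ell^\infty$ be $1$-Lipschitz, and let $P:Q_o\to S$ be a continuous map into a metric tree with $\diam f(P^{-1}(z))\leq w$ for all $z\in S$. Then $\tau(f)\leq3w/2$.
\end{proposition}
\begin{proof}
Consider finite chains in $Q_o$ made of two kinds of steps: a {\em walk} along a segment, whose cost is its length, and a {\em jump} between two points of one fiber of $P$, whose cost is $w$. Let $\varrho(x,y)$ be the infimum of the costs of chains from $x$ to $y$. This is a pseudometric, and
$$
\|f(x)-f(y)\|_\infty\leq\varrho(x,y)\leq|x-y|.
$$
Fix $o\in Q_o$ and define
$$
u(x)=\varrho(o,x),\quad
\mu(x,y)=\sup_\gamma\min_\gamma u,\quad
d(x,y)=u(x)+u(y)-2\mu(x,y),
$$
where $\gamma$ runs over the paths in $Q_o$ from $x$ to $y$. Clearly $0\leq\mu(x,y)\leq u(x)=\mu(x,x)$ and $\mu(x,z)\geq\min\{\mu(x,y),\mu(y,z)\}$. Hence $\mu(x,y)+\mu(y,z)\leq\mu(x,z)+u(y)$, which is the triangle inequality for $d$. Since $d(o,x)=u(x)$, we have $(x|y)=\mu(x,y)$. By Lemma~\ref{L1}, $d$ is induced by a map $\psi$ into a metric tree. Taking a segment for $\gamma$ gives $d(x,y)\leq|x-y|$, so $\psi$ is $1$-Lipschitz.

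Given $x,y$, let $F$ be the fiber of $P$ over the median of $P(o)$, $P(x)$, $P(y)$, and let $a=\inf_Fu$. The $\varrho$-diameter of $F$ is at most $w$. Every path from $x$ to $y$ meets $F$, so $\mu(x,y)\leq a+w$. The image under $P$ of a chain from $o$ to $x$ is a path from $P(o)$ to $P(x)$, so the chain meets $F$. Therefore $u(x)\geq a+\varrho(x,F)$, and likewise for $y$. It follows that
$$
d(x,y)\geq\varrho(x,F)+\varrho(y,F)-2w\geq\varrho(x,y)-3w.
$$
Thus \eqref{eq1} holds with $\delta=3w$.
\end{proof}

\section{A packing estimate for sets}\label{S4}

We shall decompose the metric of a tree into cuts and measure how far each cut is from being monotone along lines. This point of view comes from quantitative differentiation, see \cite{CKN}.

Let $\bbbt=\bbbr^N/2\bbbz^N$. For a measurable function $\chi:\bbbt\to\{0,1\}$ and $r=2^{-j}$ define
\begin{align*}
A_j(\chi)&=r^{-N-1}\int_\bbbt\int_{Q(0,3r)}|\chi(z+v)-\chi(z)|\,dv\,dz,\\
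E_j(\chi)&=r^{-N-1}\int_\bbbt\int_{Q(0,r)}|\chi(z+v)-\chi(z)|\,|\chi(z-v)-\chi(z)|\,dv\,dz.
\end{align*}

\begin{proposition}\label{P2}
Let $k\geq0$, $p\geq1$ be integers and $s=2^{-k}$. Let $n$ be the number of dyadic cubes $Q\subset Q_o$ of side $s$ that contain points $x,y$ with $\chi=1$ on $Q(x,2^{-p}s)$ and $\chi=0$ on $Q(y,2^{-p}s)$. Then
$$
ns^{N-1}\lesssim A_k(\chi)+\sum_{j=k+1}^{k+p}2^{(j-k)(N-1)}E_j(\chi).
$$
\end{proposition}
\begin{proof}
The cubes $3Q$ have bounded overlap in $\bbbt$. It is therefore enough to show, for each cube $Q$ that is counted, that the points $z\in3Q$ contribute $\gtrsim s^{N-1}$ to the right-hand side. Let $U=\{\chi=1\}$ and $c=2^{-N-2}$.

If $U$ has density at least $c$ in $Q(x,s)$ and its complement has density at least $c$ in $Q(y,s)$, then the pairs of points from these two sets contribute $\gtrsim s^{N-1}$ to $A_k$.

Otherwise we may assume, by symmetry, that $U$ has density less than $c$ in $Q(x,s)$. Its density in $Q(x,2^{-p}s)$ is $1$. So for some $r=2^{-j}$, $k<j\leq k+p$, the density is at least $c$ in $Q(x,r)$ and less than $c$ in $Q(x,2r)$. The latter means that $|U\cap Q(x,2r)|<\frac14(2r)^N$. Hence, for every $z\in U\cap Q(x,r)$, at least half of the vectors $v\in Q(0,r)$ satisfy both $z+v\notin U$ and $z-v\notin U$. These points $z$ contribute $\gtrsim r^{N-1}=2^{-(j-k)(N-1)}s^{N-1}$ to $E_j$.
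\end{proof}

\section{Proof of Theorem~\ref{TM1}}\label{S5}

\noindent\underline{The lower bound.}
Let $\delta>\hat\HH^{2,m}_\infty(f,Q_o)$. We show that $\tau(f)\lesssim\delta^{1/N}$. Since $\tau(f)\leq\sqrt N$, we may assume that $\delta<2^{-N}$. Choose $r$ with $1/r\in\bbbz$, $r\leq1/2$ and $\delta^{1/N}\leq r\leq2\delta^{1/N}$. Choose a covering $\{A_i\}$ of $Q_o$ with
$$
\sum_i\HH^2_\infty(f(A_i))(\diam A_i)^m<\delta.
$$

For $a\in[0,r]^N$, divide the box $B_a=a+[0,1-r]^N\subset Q_o$ into cubes of side $r$, and let $K_a$ be the $2$-skeleton of this grid. Every $x\in K_a$ satisfies $x_j\in a_j+r\bbbz$ for at least $m$ indices $j$. Each $A_i$ lies in a cube of side $\diam A_i$. Hence the parameters $a$ for which $K_a$ meets $A_i$ lie in a Borel set of relative measure at most $\binom N2(\diam A_i/r)^m$. Averaging over $a$, we find a parameter for which
$$
\HH^2_\infty(f(K_a))\leq\sum_{i:\,A_i\cap K_a\neq\varnothing}\HH^2_\infty(f(A_i))\leq\binom N2\frac{\delta}{r^m}\lesssim r^2.
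$$

Lemma~\ref{L4} gives a continuous map $\pi$ from $f(K_a)$ to a finite connected graph, with fibers of diameter $\lesssim r$. Since $K_a$ is simply connected, $\pi\circ f$ lifts to a map $P:K_a\to S$ into the universal cover of the graph. Here $S$ is a tree, and $\diam f(P^{-1}(z))\lesssim r$ for all $z\in S$.

Extend $P$ over the cells $R$ of the grid, by induction on their dimension, so that $P(R)\subset P(R\cap K_a)$. This is possible because $P(R\cap K_a)$ is a compact subtree, hence contractible. Then compose with the nearest point projection $Q_o\to B_a$. For every $x\in Q_o$ there is now $x'\in K_a$ with $P(x)=P(x')$ and $|x-x'|\leq2\sqrt N r$. So we still have $\diam f(P^{-1}(z))\lesssim r$, and Proposition~\ref{P1} yields $\tau(f)\lesssim r$.

\medskip
\noindent\underline{The upper bound.}
Let $p\geq1$ be an integer, $L=2^{p(N-1)}$ and $\eps=4^{-L}$. We shall prove that
\begin{equation}\label{eq2}
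\tau(f)<\eps\quad\Longrightarrow\quad\HH^{2,m}_\infty(f,Q_o)\lesssim2^{-p}.
\end{equation}
This suffices. If $\tau(f)=0$, let $p\to\infty$. If no $p$ satisfies $\tau(f)<\eps$, then $\tau(f)\gtrsim1$ and the bound is trivial. Otherwise the largest such $p$ satisfies $\log(2+1/\tau(f))\lesssim2^{p(m+1)}$.

Take $\psi$ as in \eqref{eq1} with $\delta=2\eps$, and compose it with the projection onto the subtree spanned by a finite $\eps$-net of $\psi(Q_o)$. We may thus assume that $T$ is a finite tree and that \eqref{eq1} holds with $\delta=4\eps$. By reflections, extend $\psi$ to a $1$-Lipschitz map on $\bbbt$. Let $\lambda$ be the length measure on $T$ and fix a vertex $t_o$. For $t\in T$ let $\chi_t(x)=1$ if $t\in[t_o,\psi(x)]$, and $\chi_t(x)=0$ otherwise. Then
$$
d_T(\psi(x),\psi(y))=\int_T|\chi_t(x)-\chi_t(y)|\,d\lambda(t),
$$
so $\int_TA_k(\chi_t)\,d\lambda\lesssim1$. Let
$$
e_j=\int_TE_j(\chi_t)\,d\lambda,\qquad
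G(r)=\frac1r\int_{Q(0,1)}\int_\bbbt d_T(\psi(z+rv),\psi(z))\,dz\,dv.
$$
For $a,b,c\in\{0,1\}$ we have $2|a-b||c-b|=|a-b|+|c-b|-|a-c|$. It follows that $e_j=G(2^{-j})-G(2^{1-j})$. Since $0\leq G\lesssim1$, the sum telescopes to
\begin{equation}\label{eq3}
\sum_{j\geq1}e_j\lesssim1.
\end{equation}

Fix $0\leq k<L$, and put $s=2^{-k}$ and $h=2\sqrt N\,2^{-p}s$. Note that $h\geq\eps$. For a dyadic cube $Q$ of side $s$, let $a_1,\dots,a_\nu$ be a maximal subset of $\psi(Q)$ with mutual distances at least $4h$. By \eqref{eq1}, $\HH^2_\infty(f(Q))\lesssim\nu h^2$.

If $\nu=1$, put $J(Q)=\varnothing$. If $\nu\geq2$, choose for each $i$ an index $i'\neq i$, and let $J(Q)$ be the union of the arcs
$$
\{t\in[a_i,a_{i'}]:\ h<d_T(t,a_i)<2h\},\qquad i=1,\dots,\nu.
$$
These arcs are disjoint and have length $h$. In both cases,
$$
\HH^2_\infty(f(Q))\lesssim h^2+h\lambda(J(Q)).
$$
A point $t\in J(Q)$ that is not a vertex separates two points of $\psi(Q)$, both at distance more than $h$ from $t$. As $\psi$ is $1$-Lipschitz, $Q$ is one of the cubes counted in Proposition~\ref{P2} for $\chi=\chi_t$. Summing over $Q$ and integrating that proposition in $t$, we obtain
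\begin{align*}
\HH^{2,m}_\infty(f,Q_o)&\lesssim\sum_Q\HH^2_\infty(f(Q))s^m
\lesssim4^{-p}+2^{-p}s^{N-1}\sum_Q\lambda(J(Q))\\
&\lesssim2^{-p}\Big(1+\sum_{j=k+1}^{k+p}2^{(j-k)(N-1)}e_j\Big).
\end{align*}
By \eqref{eq3}, the average of the last sum over $0\leq k<L$ is $\lesssim2^{p(N-1)}/L=1$. This proves \eqref{eq2}. \qed

\section{Proof of Theorem~\ref{TM2}}\label{S6}

We view $\bbbr^2$ and $\bbbr^4$ as subspaces of $\ell^\infty$. The maps below have bounded Lipschitz constants, and become $1$-Lipschitz after division by a constant.

\medskip
\noindent\underline{Part (a).}
We may assume that $\eps$ is a power of $1/2$. Let
$$
f(x)=\min\{1,(2-\|x\|_\infty/\eps)^+\}\,(x_1,x_2).
$$
This map vanishes outside $[0,2\eps]^N$, so the covering by dyadic cubes of side $2\eps$ gives $\HH^{2,m}_\infty(f,Q_o)\lesssim\eps^N$. On the triangle with vertices $0,\eps e_1,\eps e_2$ we have $f(x)=(x_1,x_2)$. Any continuous map $\psi$ into a tree takes one and the same value on all three sides, namely the median of the images of the vertices. Among three points taken one from each side, two are at $\ell^\infty$-distance at least $\eps/2$. So $f$ is at distance at least $\eps/4$ from every $\phi\circ\psi$.

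\medskip
\noindent\underline{Part (b).}
Now $N\geq3$. Kaufman \cite{Ka} constructed a $C^1$ map of $[0,1]^3$ onto $[0,1]^2$ with rank at most $1$ everywhere. Precomposing it with a Lipschitz surjection and subtracting a constant, we get a Lipschitz map $\kappa:Q_o\to\bbbr^2$, of rank at most $1$ a.e., which vanishes outside $[\frac14,\frac34]^N$ and maps that cube onto a unit square. Let $\alpha:Q_o\to[0,1]$ be Lipschitz, with $\alpha=x_1$ on $\partial Q_o$ and $\alpha=\frac12$ on $[\frac14,\frac34]^N$. Then $\Phi=(\alpha,\kappa)$ has rank at most $1$ a.e.

Let $p\geq1$, $L=2^{p(N-1)-1}$ and $\rho=2^{-L-p}$. In every dyadic cube $R\subset[0,1]^{N-1}$ of side $2^{-k}$, $0\leq k<L$, choose a dyadic cube $R^*$ of side $2^{-k-p}$. The sets $[0,1]\times R^*$, for those $R^*$ that are maximal under inclusion, will be called {\em tubes}. They have disjoint interiors, and their total measure is at most $L2^{-p(N-1)}=\frac12$. Cut each tube into cubes $z+[0,h]^N$, where $h\geq2\rho$ is the side of $R^*$. Define
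$$
g(x)=(z_1,0,0)+h\,\Phi((x-z)/h)
$$
on these cubes, and $g(x)=(x_1,0,0)$ elsewhere. Let $W$ be the union of the middle cubes $z+[\frac h4,\frac{3h}4]^N$, and put
$$
f=(g,w),\qquad w(x)=\min\{\dist(x_2,\rho\bbbz),\dist(x,W)\}.
$$
Note that $w=\dist(x_2,\rho\bbbz)$ outside the tubes.

The map $g$ has rank at most $1$ a.e.\ and $0\leq w\leq\rho$. By Lemma~\ref{L5}(a), the normalized map has $\tau\lesssim\rho$. On $W$ we have $f=(g,0)$, so $\hat\HH^{2,m}_\infty(f,W)=0$ by Lemma~\ref{L5}(b). The set $f(Q_o\setminus W)$ lies in a $1\times\rho$ rectangle. Hence $\hat\HH^{2,m}_\infty(f,Q_o)\lesssim\rho$.

We claim that every dyadic cube $Q=J\times R$ of side $s=2^{-k}$ that is not contained in a tube satisfies
\begin{equation}\label{eq4}
\HH^2_\infty(f(Q))\gtrsim2^{-p}s^2.
\end{equation}
Suppose first that the interior of $Q$ meets a tube; this is always so if $k<L$. Then $R$ contains the cross-section of a tube with $h\geq2^{-p}s$. Indeed, for $k<L$ take the maximal chosen cube containing $R^*$, and for $k\geq L$ take any tube that meets the interior of $Q$. So $f(Q)$ contains a stack of $s/h$ parallel squares of side $h$, with spacing $h$. A set of diameter $d$ meets this stack in area $\lesssim d^2$. Therefore its content is $\gtrsim sh$, and \eqref{eq4} follows.

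In the remaining case $k\geq L$, and $f(Q)$ is a rectangle with sides $s$ and $\min\{s,\rho/2\}\geq2^{-p-1}s$. So \eqref{eq4} holds again.

In any dyadic covering of $Q_o$, the cubes not contained in tubes have total measure at least $\frac12$. Hence $\HH^{2,m}_\infty(f,Q_o)\gtrsim2^{-p}$. Finally, choose the least $p$ with $\rho\leq\eps$. Then $2^{p(m+1)}\lesssim\log(1/\eps)$. \qed

\section{Proof of Theorem~\ref{TM3}}\label{S7}

The case $k=1$ is Lemma~\ref{L5}(a). If $k=N-1$, Kirchheim's area formula \cite{Ki} gives $\HH^N(f([0,1]^N))=0$, so by Lemma~\ref{L3}(c) $f$ factors through its own image. It remains to find a counterexample for $k\geq2$ and $N=k+2$. For larger $N$ we compose it with a coordinate projection.

\medskip
\noindent\underline{The construction.}
We use Lemma~\ref{L6} with $d=k+2$ and $C=[0,1]^{k+1}$. The $s_j$ are the homotheties of $C$ onto its $M^{k+1}$ subcubes of side $1/M$. The $k$-dimensional faces of these subcubes will be called {\em faces}. Their union $Y=\bigcup_js_j(\partial C)$ is simply connected, because $k\geq2$.

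Let $D^+$ and $D^-$ be the $k$-balls obtained from $\partial C$ by removing the open bottom and top facet, respectively. Choose PL embeddings $a^\pm:D^\pm\times[0,1]\to\partial I$ with disjoint images. By the homotopy extension property, there is a null-homotopic PL map $u:\partial I\to\partial C$ with $u(a^\pm(y,t))=y$. Put $F=u$ on $\partial I$ and $F=s_j\circ u\circ\rho_j$ on $\partial I_j$. Each component of $\partial\Omega$ then contains two {\em boxes}, that is, embeddings $a:D\times[0,1]\to\partial\Omega$ with $F(a(y,t))=y$. Here $D$ is $D^\pm$ or $s_j(D^\pm)$, so it is a union of faces.

For every two boxes $a,a'$ and every face $e\subset D\cap D'$, place in $\Omega$ a $1$-handle $e\times[0,1]^2$. Its ends are attached to $a(e\times A)$ and $a'(e\times A')$, for some intervals $A,A'$, by maps that preserve the coordinate in $e$. Taking disjoint intervals for different handles, we obtain pairwise disjoint handles by thickening disjoint arcs. The ends can be matched as required by the PL disc theorem \cite{RS}, after reversing $A'$ if necessary. On each handle let $F$ be the projection onto $e$.

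Up to homotopy, the union of $\partial\Omega$ and the handles consists of the spheres of $\partial\Omega$ joined by arcs. Since $u$ is null-homotopic and $Y$ is simply connected, $F$ is null-homotopic on this union. So it extends to a PL map $F:\Omega\to Y$. Lemma~\ref{L6} gives a Lipschitz map $f:I\to C$ of rank at most $k$ a.e. By construction, for $a,a',e$ as above there is a continuous map $\gamma:e\times[0,1]\to I$ with
\begin{equation}\label{eq5}
f(\gamma(y,t))=y,\qquad\gamma(y,0)=a(y,0),\qquad\gamma(y,1)=a'(y,0).
\end{equation}

\medskip
\noindent\underline{There is no factorization.}
Suppose that $f=\phi\circ\psi$, where $\phi,\psi$ are continuous and $Z=\psi(I)$ has dimension at most $k$. We first observe that
\begin{equation}\label{eq6}
\psi(\gamma(y,0))=\psi(\gamma(y,1))
\end{equation}
whenever $e$ is a $k$-cube and $\gamma:e\times[0,1]\to I$ is a continuous map with $f(\gamma(y,t))=y$. If not, we can shrink $e$ so that $\psi\circ\gamma$ maps $e\times\{0\}$ and $e\times\{1\}$ to disjoint sets. The other pairs of opposite facets also have disjoint images, as we see by applying $\phi$. This contradicts Lemma~\ref{L3}(b).

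For a word $w=j_1\dots j_n$ let $s_w=s_{j_1}\circ\dots\circ s_{j_n}$ and $r_w=\rho_{j_1}^{-1}\circ\dots\circ\rho_{j_n}^{-1}$, so that $f\circ r_w=s_w\circ f$. Define
$$
\sigma_w:s_w(\partial C)\to Z,\qquad\sigma_w(s_w(y))=\psi\big(r_w(a^\pm(y,0))\big)\quad\text{for }y\in D^\pm.
$$
Apply \eqref{eq6} to the copies under $r_w$ of the maps \eqref{eq5}. Since $D^+\cap D^-$ is a union of faces, $\sigma_w$ is well defined. Moreover, any two of the maps $\sigma_w$, $\sigma_{wj}$, $\sigma_{wj'}$ agree on each set $s_w(e)$ contained in both domains.

Two subcubes containing a point $y$ are linked by a chain of subcubes in which neighbors share a face containing $y$. Also, $s_j(C)\cap\partial C$ is a union of faces. So the maps just listed agree wherever both are defined. By induction on the length of words, all the $\sigma_w$ fit together into one map $\sigma$ on $Y_\infty=\bigcup_ws_w(\partial C)$, and $\phi\circ\sigma$ is the identity.

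We have $\sigma(Y_\infty\cap s_w(C))\subset\psi(r_w(I))$, and the diameters of these sets tend to zero uniformly as the length of $w$ grows. Two points at distance less than $M^{-n}$ lie in cubes of generation $n$ that share a point of $Y_\infty$. Hence $\sigma$ is uniformly continuous. It extends to a continuous map $C\to Z$, which is injective because $\phi\circ\sigma$ is the identity. This contradicts Lemma~\ref{L3}(b). \qed

\section{Proof of Theorem~\ref{TM4}}\label{S8}

We find a homotopy class in the $2$-skeleton of a $5$-simplex with two properties. It is not a sum of classes from the facets, and yet, up to classes from the facets, it is the sum of its small copies. The second property lets us run the scheme of Lemma~\ref{L6}, and the first obstructs approximation. All target complexes in this section are simply connected, so base points can be ignored. For the homotopy theory used here, see \cite{Wh}.

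\subsection{A Hopf invariant}
The generator $\eta^2$ of $\pi_5(\bbbs^3)=\bbbz_2$ is a suspension, and its suspension generates $\pi_6(\bbbs^4)=\bbbz_2$. For $v,w\in\pi_2(Y)$ let
$$
\langle v,w\rangle=[v,w]\circ\eta^2\in\pi_5(Y),
$$
where $[v,w]$ is the Whitehead product. This pairing is natural, symmetric and bilinear, and $2\langle v,w\rangle=0$.

There is a natural splitting
$$
\pi_5(\bbbs^2\vee\bbbs^2)=\pi_5(\bbbs^2)\oplus\pi_5(\bbbs^2)\oplus\pi_6(\bbbs^2\times\bbbs^2,\bbbs^2\vee\bbbs^2).
$$
Projecting onto the last summand and collapsing the wedge, we get a homomorphism $\mathsf H:\pi_5(\bbbs^2\vee\bbbs^2)\to\pi_6(\bbbs^4)=\bbbz_2$. It vanishes on classes from either sphere and is invariant under exchanging the spheres. Since the $4$-cell of the product is attached by the Whitehead product of the two inclusions $\iota_1,\iota_2$, we have $\mathsf H\langle\iota_1,\iota_2\rangle=1$.

If $Y$ is a $2$-complex and $p,q:Y\to\bbbs^2$, then $(p,q)$ can be deformed into $\bbbs^2\vee\bbbs^2$, uniquely up to homotopy. Composing with $\mathsf H$ defines a homomorphism $\Lambda_{p,q}:\pi_5(Y)\to\bbbz_2$. It is natural in $Y$ and symmetric in $p,q$, and it vanishes if $p$ or $q$ is null-homotopic. By bilinearity,
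\begin{equation}\label{eq7}
\Lambda_{p,q}\langle v,w\rangle=\deg p_*v\,\deg q_*w+\deg q_*v\,\deg p_*w\pmod2.
\end{equation}

\subsection{A self-similar class}
Let $\Delta^n=\{x:\,1\geq x_1\geq\dots\geq x_n\geq0\}$, with vertices $0,\,e_1,\,e_1+e_2,\dots$ numbered $0,1,\dots,n$. Let $d_i:\Delta^{n-1}\to\Delta^n$ be the face map omitting vertex $i$. Put $Y=(\Delta^5)^{(2)}$.

Let $K$ be a triangulated simplex with the vertices of each of its simplices compatibly ordered, and let $C_*(K)$ be its chain complex mod $2$. The boundary of an oriented $3$-simplex is an element of $\pi_2(K^{(2)})=H_2(K^{(2)};\bbbz)$. Define
$$
\theta:(C_*(K)\otimes C_*(K))_6\to\pi_5(K^{(2)})
$$
by $\theta(a\otimes b)=\langle\partial a,\partial b\rangle$ for $3$-simplices $a,b$, and by zero in the other bidegrees. Let $\mathsf T$ exchange the two factors. Symmetry of the pairing and $\partial\partial=0$ give
\begin{equation}\label{eq8}
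\theta\mathsf T=\theta,\qquad\theta\partial=0.
\end{equation}
Steenrod's maps \cite{St},
\begin{align*}
D_0[0,\dots,n]&=\sum_i[0,\dots,i]\otimes[i,\dots,n],\\
D_1[0,\dots,n]&=\sum_{i<j}[0,\dots,i,j,\dots,n]\otimes[i,\dots,j],
\end{align*}
satisfy $\partial D_0=D_0\partial$ and $\partial D_1+D_1\partial=(1+\mathsf T)D_0$. The class we need is $\omega=\theta(D_1\Delta^5)\in\pi_5(Y)$, that is,
$$
\omega=\langle\partial[0345],\partial[0123]\rangle+\langle\partial[0145],\partial[1234]\rangle+\langle\partial[0125],\partial[2345]\rangle.
$$

\begin{proposition}\label{P3}
The class $\omega$ is not a sum of classes $d_{i*}\gamma_i$ with $\gamma_i\in\pi_5((\Delta^4)^{(2)})$.
\end{proposition}
\begin{proof}
A simplicial map $\Delta^5\to\Delta^3$ restricts to a map $Y\to\partial\Delta^3=\bbbs^2$. We describe such a map by listing the images of the vertices. Let $\Lambda$ be the sum of $\Lambda_{p,q}$ over the three pairs
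$$
(000123,\,012223),\qquad(001123,\,011223),\qquad(001223,\,011123).
$$
(They come from the shuffle formula for the operation $\delta_2$ on simplicial commutative algebras \cite{Dw}.)

Composing with $d_i$ deletes the entry in position $i$, $0\leq i\leq5$. If the resulting map is not onto, it is null-homotopic as a map into $\partial\Delta^3$, and the pair contributes nothing to $\Lambda\circ d_{i*}$. For $i=0,4,5$ this happens for all three pairs. For $i=1,2,3$ exactly two pairs remain, and they give the same unordered pair, namely
$$
\{01123,\,01223\},\qquad\{00123,\,01223\},\qquad\{00123,\,01123\},
$$
respectively. Hence $\Lambda\circ d_{i*}=0$ for all $i$.

The degree of a simplicial map on $\partial a$ is odd exactly when the map is injective on the $3$-simplex $a$. None of the six maps is injective on $[0123]$ or on $[1234]$. Only $012223$ is injective on $[0125]$, and its partner $000123$ is injective on $[2345]$. By \eqref{eq7}, $\Lambda(\omega)=1$.
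\end{proof}

Let $\Delta^n_M$ be the Freudenthal, or edgewise, subdivision of $\Delta^n$ \cite{EG}. Its simplices are spanned by the subsets of $\Delta^n\cap M^{-1}\bbbz^n$ that have $\ell^\infty$-diameter at most $1/M$ and are totally ordered by the coordinatewise order. We identify each simplex with its order-preserving affine parametrization. There are $M^n$ simplices $s$ of dimension $n$, and each is a similarity $s:\Delta^n\to\Delta^n$ of ratio $1/M$. Let $\epsilon_s=\pm1$ be its orientation. The face maps are order-preserving simplicial embeddings $\Delta^{n-1}_M\to\Delta^n_M$. So subdivision is a chain map $\Sd$ that commutes with the face maps.

From now on $s$ runs over the $5$-simplices of $\Delta^5_M$, and $t$ over the $4$-simplices of $\Delta^4_M$. The identity $\partial\Sd\Delta^5=\Sd\partial\Delta^5$ of integral chains reads
\begin{equation}\label{eq9}
\sum_{s,i}(-1)^i\epsilon_s\,(s\circ d_i)=\sum_{i,t}(-1)^i\epsilon_t\,(d_i\circ t).
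\end{equation}
Put $Y_M=(\Delta^5_M)^{(2)}\supset Y$.

\begin{proposition}\label{P4}
There is $b\in\pi_5((\Delta^4_M)^{(2)})$ with $2b=0$ such that
$$
\omega+\sum_id_{i*}b=\sum_ss_*\omega\quad\text{in }\pi_5(Y_M).
$$
\end{proposition}
\begin{proof}
We work mod $2$ and use acyclic models. For $\nu=0,1$ consider
$$
B_\nu=(\Sd\otimes\Sd)D_\nu+D_\nu\Sd:\ C_*(\Delta^n)\to C_*(\Delta^n_M)\otimes C_*(\Delta^n_M).
$$
These maps commute with the face maps and vanish on vertices. They satisfy $\partial B_0=B_0\partial$ and $\partial B_1+B_1\partial=(1+\mathsf T)B_0$. The target complex is acyclic in positive degrees. By induction on $n$, we obtain a map $h_0$ of degree $1$, commuting with the face maps and zero on vertices, with $\partial h_0+h_0\partial=B_0$. Then $B_1+(1+\mathsf T)h_0$ commutes with $\partial$, so in the same way we obtain $h_1$ of degree $2$ with
$$
\partial h_1+h_1\partial=B_1+(1+\mathsf T)h_0.
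$$
Evaluate this on $\Delta^5$ and apply $\theta$. By \eqref{eq8}, only $\theta(h_1\partial\Delta^5)=\theta(B_1\Delta^5)$ remains. The left-hand side is $\sum_id_{i*}b$ with $b=\theta(h_1\Delta^4)$. The right-hand side is $\omega+\sum_ss_*\omega$, since subdivision does not change the classes $\partial a\in\pi_2(Y_M)$. All values of $\theta$ have order at most $2$, and the claim follows.
\end{proof}

\subsection{The construction}
Fix $M$ large enough for Lemma~\ref{L6} with $d=5$ and $d=6$. The lemma is applied twice. In both cases the small cubes are indexed by simplices, and we choose $\rho_t$ and $\rho_s$ with orientations $\epsilon_t$ and $\epsilon_s$.

First let $d=5$. Choose a PL map $\beta_0:[0,1]^5\to(\Delta^4_M)^{(2)}$ that represents $b$, equals $0$ near the boundary, and equals $t(0)$ on $I_t$. Lemma~\ref{L6} gives a Lipschitz map $\beta:[0,1]^5\to\Delta^4$ of rank at most $2$ a.e., with
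$$
\beta=\beta_0\ \text{ outside }\bigcup_tI_t,\qquad\beta=t\circ\beta\circ\rho_t\ \text{ on }I_t.
$$
Fix a Lipschitz map $\xi:[0,1]^5\to\bbbs^5$ that collapses the boundary to the base point and is an orientation-preserving diffeomorphism on the interior. Lipschitz maps on $[0,1]^5$ that are constant near the boundary descend through $\xi$ to Lipschitz maps on $\bbbs^5$. In particular, we regard $\beta$ as a map on $\bbbs^5$.

Let $K_0$ be $Y$ with a sphere $S_i=\bbbs^5$ attached at $d_i(0)$ for each $i=0,\dots,5$. Let $K$ be $Y_M$ with a sphere $S_c=\bbbs^5$ attached at $c(0)$ for each $4$-simplex $c$ of $\Delta^5_M$. We define the following Lipschitz maps.
\begin{itemize}
\item $W_0:K_0\to\Delta^5$ is the inclusion on $Y$ and $d_i\circ\beta$ on $S_i$.
\item $W:K\to\Delta^5$ is the inclusion on $Y_M$ and $c\circ\beta$ on $S_c$.
\item $J_s:K_0\to K$ is $s$ on $Y$, and maps $S_i$ identically onto $S_{s\circ d_i}$.
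\item $J:K_0\to K$ is the inclusion on $Y$. On $S_i$ it is induced by the map that equals $d_i\circ\beta_0$ outside the cubes $I_t$ and $\xi\circ\rho_t:I_t\to S_{d_i\circ t}$ on $I_t$.
\end{itemize}
Then
\begin{equation}\label{eq10}
W\circ J=W_0,\qquad W\circ J_s=s\circ W_0,
\end{equation}
and $J_*[S_i]=d_{i*}b+\sum_t\epsilon_t[S_{d_i\circ t}]$. Put $\zeta=\omega+\sum_i(-1)^i[S_i]\in\pi_5(K_0)$. Proposition~\ref{P4} and \eqref{eq9} give
\begin{equation}\label{eq11}
J_*\zeta=\sum_s\epsilon_sJ_{s*}\zeta\quad\text{in }\pi_5(K).
\end{equation}

Now let $d=6$ and $I=[0,1]^6$. Choose disjoint closed balls $V_0,\dots,V_5$ in a facet of $I$, and a Lipschitz map $u_0:\partial I\to Y$ that represents $\omega$ and equals $d_i(0)$ on $V_i$. Modify $u_0$ inside each $V_i$ so that it maps $V_i$ onto $S_i$ with degree $(-1)^i$. This gives a Lipschitz map $u:\partial I\to K_0$ representing $\zeta$.

By \eqref{eq11}, the map that equals $J\circ u$ on $\partial I$ and $J_s\circ u\circ\rho_s$ on $\partial I_s$ has a continuous extension $G:\Omega\to K$. We may take $G$ Lipschitz, because $K$ is bi-Lipschitz homeomorphic to a finite polyhedron. Let $F=W\circ G$. By \eqref{eq10}, $F=s\circ F\circ\rho_s$ on $\partial I_s$.

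On $G^{-1}(Y_M)$ the map $F$ takes values in finitely many $2$-planes, so it has rank at most $2$ a.e.\ there. Near any other interior point of $\Omega$ it has the form $c\circ\beta\circ g$ with $g$ Lipschitz, so Lemma~\ref{L5}(c) applies. Hence $\rank DF\leq2$ a.e. Lemma~\ref{L6} now gives a Lipschitz map $f:I\to\Delta^5$ with $\rank Df\leq2$ a.e.\ and $f=W_0\circ u$ on $\partial I$. In particular,
\begin{equation}\label{eq12}
f=u_0\ \text{ on }\partial I\setminus\bigcup_i\operatorname{int}V_i,\qquad f(V_i)\subset d_i(\Delta^4).
\end{equation}

\subsection{There is no approximation}
Suppose that $g=\phi\circ\psi$, where $\phi,\psi$ are continuous, $Z=\psi(I)$ has dimension at most $2$, and $\|f(x)-g(x)\|_\infty\leq1/14$ on $I$. The barycentric coordinates of $\Delta^5$ are $\lambda_i=x_i-x_{i+1}$, $0\leq i\leq5$, with $x_0=1$ and $x_6=0$. Their sum is $1$ on all of $\bbbr^5$, so the six open sets $\{\lambda_i\circ\phi>1/7\}$ cover $Z$. A partition of unity from Lemma~\ref{L3}(a), used as barycentric coordinates, defines a map $r:Z\to Y$.

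Let $g'=r\circ\psi:I\to Y$. If $\lambda_i(g'(x))>0$, then $\lambda_i(g(x))>1/7$, and so $\lambda_i(f(x))>0$. Thus $g'(x)$ lies in the smallest face of $\Delta^5$ that contains $f(x)$.

By \eqref{eq12}, the linear homotopy from $g'$ to $u_0$ on $\partial I\setminus\bigcup_i\operatorname{int}V_i$ stays in $Y$ and is constant on each $\partial V_i$. Moreover, $g'$ maps $V_i$ into the $2$-skeleton of the facet $d_i(\Delta^4)$. Hence $g'|_{\partial I}$ represents $\omega+\sum_id_{i*}\gamma_i$ for some $\gamma_i\in\pi_5((\Delta^4)^{(2)})$. This class is zero, because $g'$ is defined on all of $I$. That contradicts Proposition~\ref{P3}.

Finally, if $g$ is smooth with $\rank Dg\leq2$ everywhere, then $\HH^3(g(I))=0$ by the Sard--Federer theorem \cite[3.4.3]{Fe}. By Lemma~\ref{L3}(c), the image $g(I)$, through which $g$ factors, has dimension at most $2$. \qed

\end{document}
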